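\documentclass[12pt]{amsart}
\usepackage{amssymb,enumitem,hyperref}
\usepackage[margin=1.15in]{geometry}

\newcommand{\M}{\mathsf{M}}
\newcommand{\OS}{\mathsf{OS}}
\newcommand{\X}{\mathsf{X}}
\newcommand{\I}{\mathbf{I}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\ev}{\mathrm{ev}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Hom}{Hom}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

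\begin{document}

\title[Comparing tangle bimodules by rigidity]{Comparing tangle bimodules for
Khovanov homology and knot Floer homology by rigidity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Alishahi and Dowlin proved that their bimodules for Khovanov homology are
homotopy equivalent to the $DA$ bimodules of Ozsv\'ath and Szab\'o for knot
Floer homology. We give a simpler proof. A divided difference operator shows
that the Alishahi--Dowlin complex of a crossing is projective on the left and
has no chain endomorphisms of degree one. Such a complex is determined by the
action of the algebra generators up to homotopy, and this action can be compared
with Ozsv\'ath and Szab\'o's in a few lines. The proof does not use the Koszul
duality theorem, MOY relations or homological perturbation, and no higher action
is computed.
\end{abstract}

\maketitle
\tableofcontents

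\section{Introduction}

Khovanov homology and knot Floer homology can each be computed by cutting a
diagram into elementary tangles and tensoring together bimodules for the pieces.
Ozsv\'ath and Szab\'o constructed such bimodules for knot Floer homology
\cite{OS1,OS2}. Alishahi and Dowlin constructed bimodules over the same algebras
which lead to Khovanov homology \cite{AD1}, and they showed in \cite{AD2} that
the two families agree once the cube filtration is forgotten. The purpose of
this paper is to give a simpler proof of that theorem. As in \cite{AD2}, the
coefficients are $\Q$ and all strands point downwards.

\subsection{Open braids}

Let $A=B(m,k)$ be the Ozsv\'ath--Szab\'o algebra on $m$ strands. The $DA$
bimodules $\OS_{DA}(\sigma_i^{\pm1})$ of the elementary braids have four types
of generators, and operations $\delta^1_1$, $\delta^1_2$, $\delta^1_3$. The
Alishahi--Dowlin invariants are complexes of ordinary bimodules
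\[
\M(\sigma_i)=\bigl(A\xrightarrow{\ d^+\ }\M(\X_i)\bigr),\qquad
\M(\sigma_i^{-1})=\bigl(\M(\X_i)\xrightarrow{\ d^-\ }A\bigr),
\]
where $\X_i$ is the singular crossing. We will see that they are projective as
left modules, so that they define $DA$ bimodules $\M_{DA}(\sigma_i^{\pm1})$.

\begin{theorem}[{\cite[Theorem 1.1]{AD2}}]\label{main}
For all $m$, $k$ and $1\le i<m$, there are homotopy equivalences of $DA$
bimodules
\[
\M_{DA}(\sigma_i)\simeq\OS_{DA}(\sigma_i^{-1}),\qquad
\M_{DA}(\sigma_i^{-1})\simeq\OS_{DA}(\sigma_i).
\]
\end{theorem}

\begin{corollary}\label{braids}
If $b$ is a braid with mirror $\overline b$, then $\OS_{DA}(\overline b)$ is
homotopy equivalent to the oriented cube of resolutions $\M_{DA}(b)$.
\end{corollary}

\subsection{Plat tangles}

Write $\wedge(n)$ for a row of $n$ maxima and $\vee(n)$ for a row of $n$ minima.
A \emph{plat tangle} is a braid on $2n$ strands, possibly with $\wedge(n)$
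attached above and possibly with $\vee(n)$ attached below. We follow the
conventions of \cite{AD2} at the critical points.

\begin{theorem}[{\cite[Theorem 4.2]{AD2}}]\label{plat}
If $T$ is a plat tangle with mirror $\overline T$, then
$\M_{DA}(T)\simeq\OS_{DA}(\overline T)$.
\end{theorem}

\subsection{The method and earlier work}

The proof of Theorem \ref{main} in \cite{AD2}, which is the only one we know of,
obtains a basis of $\M(\X_i)$ from a multiplication table and the MOY~II
relation of \cite{AD1}. It then transfers the problem to $DD$ bimodules, using
the theorem of Ozsv\'ath and Szab\'o that the canonical $DD$ bimodule is
invertible. For each crossing it computes a $6\times6$ differential, applies
homological perturbation, and corrects the result by a change of basis involving
the Koszul dual algebra. These steps are what match the higher actions of the
two bimodules.

We show that the higher actions do not have to be matched. First,
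\[
\M(\X_i)=Ae\otimes_BeA
\]
for an idempotent $e$ and a subalgebra $B\subset eAe$ whose elements are
symmetric in $U_i$ and $U_{i+1}$. The divided difference in these variables
pairs $eA$ with $Ae$, and two $2\times2$ matrices exhibit dual bases. This gives
the basis of $\M(\X_i)$. It also shows that $\M(\sigma_i^{\pm1})$ has no
left-linear chain endomorphisms of degree one. The only obstruction to extending
a map of complexes which commutes with $A$ up to homotopy to a $DA$ morphism
lies in that group. What remains is to evaluate a few products with generators
of $A$. Besides the definitions and the formalism of $DA$ bimodules, the one
result we import is the monomial description of $A$ (Proposition
\ref{monomials}).

Several ideas come from earlier work. The uniqueness principle (Lemma
\ref{lifting}) is a two-term $DA$ version of a theorem of Rickard \cite{Ri} and
Keller \cite[Theorem 2.1(b)]{Ke}; we prove the case we need. The use of a
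divided difference \cite{De} and its dual bases is modelled on Soergel bimodules
\cite{So} and Rouquier complexes \cite{Ro}. The closest work in bordered knot
Floer homology is Manion's \cite{Ma}. For two strands, in characteristic two and
over different algebras, he factors a singular crossing into biadjoint trivalent
vertex bimodules, and compares the resulting crossing bimodules with
Ozsv\'ath and Szab\'o's through explicit change-of-basis bimodules. Our basis of
$\M(\X_i)$ and the summands we discard are essentially those of \cite{AD2}, as
is the short argument for maxima and minima.

\subsection{Organization}

Section \ref{sec:OS} recalls the algebra and what we need of the
Ozsv\'ath--Szab\'o bimodules. Section \ref{sec:AD} recalls the Alishahi--Dowlin
bimodules and constructs the dual bases. Section \ref{sec:equiv} proves the
homotopy equivalences. We refer to \cite{LOT} for generalities on $DA$
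bimodules.

\section{Background I: The bimodules of Ozsv\'ath and Szab\'o}\label{sec:OS}

\subsection{The algebra $A$}

Number the slots between and beside the strands $1,\dots,m+1$, so that strand
$j$ separates slots $j$ and $j+1$. A \emph{state} is a subset
$\x=\{x_1<\dots<x_k\}$ of the slots. Put
\[
v^{\x}_j=\#\{t\in\x\mid t>j\},\qquad
w_j^{\x,\y}=\tfrac12|v_j^{\x}-v_j^{\y}|.
\]
Take one copy $\phi^{\x,\y}(\Q[U_1,\dots,U_m])$ of the polynomial ring for each
pair of states, and multiply by the rule
\begin{equation}\label{product}
\phi^{\x,\y}(p)\,\phi^{\y,\z}(q)=
\phi^{\x,\z}\Bigl(pq\prod_jU_j^{\,w_j^{\x,\y}+w_j^{\y,\z}-w_j^{\x,\z}}\Bigr).
\end{equation}
Let $\I_{\x}=\phi^{\x,\x}(1)$. Let $R_j$ (resp.\ $L_j$) be the sum of the
$\phi^{\x,\y}(1)$ for which $\y$ arises from $\x$ by moving an element from slot
$j$ to slot $j+1$ (resp.\ from $j+1$ to $j$). Impose the relations
\[
R_jR_{j+1}=0,\qquad L_{j+1}L_j=0,\qquad
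\I_{\x}U_j=0\ \text{ if }\x\cap\{j,j+1\}=\emptyset,
\]
and then keep only the states which omit $m+1$. The result is $A=B(m,k)$.

Let $\I\subset A$ be the span of the $\I_{\x}$. The algebra $A$ is generated
over $\I$ by the $L_j$, the $R_j$ and the central elements $U_j$, with
$L_m=R_m=0$ (see also \cite{MMW}). Generators whose indices differ by at least
two commute. The rule $\phi^{\x,\y}(p)\mapsto\phi^{\y,\x}(p)$ is an
anti-automorphism $o$ of $A$.

\begin{proposition}[{\cite[Proposition 3.7]{OS1}}]\label{monomials}
If $|x_t-y_t|\ge2$ for some $t$, then $\I_{\x}A\I_{\y}=0$. Otherwise the kernel
of $\phi^{\x,\y}\colon\Q[U_1,\dots,U_m]\to\I_{\x}A\I_{\y}$ is generated by the
monomials $U_rU_{r+1}\cdots U_{s-1}$, where $r<s$ are consecutive elements of
$\{1,\dots,m+1\}\setminus(\x\cap\y)$ and $w_j^{\x,\y}=0$ for $r\le j<s$.
\end{proposition}

This is stated modulo $2$ in \cite{OS1}. It says which monomials lie in an ideal
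spanned by monomials, so the coefficients play no role.

\subsection{Generators near a crossing}

Fix $1\le i<m$, and define idempotents
\[
e=\sum_{i+1\in\x}\I_{\x},\qquad f=1-e,\qquad
e_W=\sum_{i+1\in\x,\ i\notin\x}\I_{\x},\qquad
e_E=\sum_{i+1\in\x,\ i+2\notin\x}\I_{\x},
\]
except that $e_E=0$ when $i+1=m$. Then
\[
L_i\in e_WAf,\qquad R_{i+1}\in e_EAf,\qquad
R_i\in fAe_W,\qquad L_{i+1}\in fAe_E,
\]
and the relations give
\begin{equation}\label{local}
\begin{aligned}
L_iR_i&=e_WU_i,&\qquad R_{i+1}L_{i+1}&=e_EU_{i+1},\\
R_iL_i&=fU_i,& L_{i+1}R_{i+1}&=fU_{i+1}.
\end{aligned}
\end{equation}
The second row implies
\begin{equation}\label{slide}
L_iU_{i+1}=(L_iL_{i+1})R_{i+1},\qquad R_{i+1}U_i=(R_{i+1}R_i)L_i.
\end{equation}
It also implies that $A$ is generated over $\I$ by
\begin{itemize}
\item the \emph{outer generators} $L_j$, $R_j$, $U_j$ with $j\ne i,i+1$, and
\item the \emph{inner generators} $eU_i$, $eU_{i+1}$, $L_i$, $R_{i+1}$, $R_i$,
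$L_{i+1}$.
\end{itemize}
An outer generator $g$ satisfies
\begin{equation}\label{outer}
eg=ge,\qquad L_i\,g=e_W\,g\,L_i,\qquad R_{i+1}\,g=e_E\,g\,R_{i+1}.
\end{equation}
Indeed, $g$ does not change slot $i+1$. It commutes with $L_i$ unless it is
$L_{i-1}$ or $R_{i-1}$, and then both sides of the middle equation vanish, by
$L_iL_{i-1}=0$ or because the idempotents do not match. The last equation is
checked in the same way with $L_{i+2}$ and $R_{i+2}$.

\subsection{Two-term $DA$ bimodules}\label{sec:DA}

The algebra $A$ lies in degree $0$ and has no differential. We identify a
strictly unital $DA$ bimodule on generators $V$ with its \emph{underlying
complex} $P=A\otimes_{\I}V$, together with the operations. This is a complex of
$(A,\I)$-bimodules whose differential $d$ is given by $\delta^1_1$. The
operation $\delta^1_{\ell+1}$ has degree $\ell-1$. For $a\in A$, the operation
$\delta^1_2$ gives a left-linear chain map $\rho(a)\colon P\to P$, also written
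$y\mapsto y\cdot a$, and $\delta^1_3$ gives a homotopy
$\rho(ab)\simeq\rho(b)\rho(a)$. We call $P$ \emph{two-term} if it is
concentrated in degrees $0$ and $1$.

A $DA$ morphism $F\colon P\to Q$ of degree $r$ has components
$F_\ell\colon P\otimes_{\I}A^{\otimes\ell}\to Q$ of degree $r+\ell$, for
$\ell\ge0$. Write $\dd$ for the differential on morphisms and $D$ for the
differential on $\Hom_A(P,Q)$. We use two features of the formula for $\dd$.
\begin{enumerate}[label=(\alph*)]
\item For $F$ of degree $0$, the equations $(\dd F)_0=(\dd F)_1=0$ say that
$F_0$ is a chain map and that $F_1(-,a)$ is, up to a conventional sign, a
null-homotopy of $\rho(a)F_0-F_0\rho(a)$.
\item If $\dd G=0$ and $G_0=\dots=G_{\ell-1}=0$, then every
$G_\ell(-,a_1,\dots,a_\ell)$ is a $D$-cycle.
\end{enumerate}

\subsection{The Ozsv\'ath--Szab\'o bimodules for crossings}

We need the following part of the definition of $\OS_{DA}(\sigma_i^{\pm1})$; see
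\cite[Section 5]{OS1}, and \cite{OS2} for the lift to characteristic zero. Let
$\bN,\bW,\bE,\bS$ be the sums of the generators of each type. Their left
idempotents $e_{\bY}$ are $e,e_W,e_E,f$, so the underlying module is
\[
Ae\,\bN\oplus Ae_W\bW\oplus Ae_E\,\bE\oplus Af\,\bS.
\]
The right idempotents of $\I_{\x}\bN$, $\I_{\x}\bW$, $\I_{\x}\bE$, $\I_{\x}\bS$
are those of $\I_{\x}e$, $\I_{\x}L_i$, $\I_{\x}R_{i+1}$, $\I_{\x}f$.

\begin{enumerate}[label=(OS\arabic*),leftmargin=*]
\item\label{OSd} Both bimodules are two-term for the Maslov grading. In
$\OS_{DA}(\sigma_i^{-1})$, the generator $\bS$ has degree $1$, the others have
degree $0$, and
\[
d\bS=-R_i\bW+L_{i+1}\bE.
\]
In $\OS_{DA}(\sigma_i)$ the degrees are exchanged, and
\[
d\bN=0,\qquad d\bW=-L_i\bS,\qquad d\bE=R_{i+1}\bS.
\]
\item\label{OSouter} An outer generator $g$ acts by
$\bY\cdot g=e_{\bY}\,g\,\bY$.
\item\label{OSinner} We have $\bN\cdot eU_i=U_{i+1}\bN$,
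$\bN\cdot eU_{i+1}=U_i\bN$, $\bS\cdot R_i=\bS\cdot L_{i+1}=0$, and
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{l|c|c}
&\OS_{DA}(\sigma_i^{-1})&\OS_{DA}(\sigma_i)\\ \hline
\bN\cdot L_i&\bW&U_{i+1}\bW+L_iL_{i+1}\bE\\
\bN\cdot R_{i+1}&\bE&R_{i+1}R_i\bW+U_i\bE\\
\bW\cdot R_i&e_WU_{i+1}\bN&e_W\bN\\
\bE\cdot L_{i+1}&e_EU_i\bN&e_E\bN\\
\bW\cdot L_{i+1}&L_iL_{i+1}\bN&0\\
\bE\cdot R_i&R_{i+1}R_i\bN&0
\end{array}
\]
\end{enumerate}
All other products with inner generators vanish, because $\bN=\bN\cdot e$ while
$\bY=\bY\cdot f$ for the other three types. We will not need the remaining
values of $\delta^1_2$, or any value of $\delta^1_3$.

\begin{remark}
Our signs are those of \cite[Sections 2.8 and 2.9]{AD2}, where the bimodules are
recorded in the form $\OS_{DD}\cong\OS_{DA}\boxtimes K$. Here $K$ is the
canonical $DD$ bimodule, with differential
$\sum_j(L_j\otimes R_j'+R_j\otimes L_j'-U_j\otimes E_j)$. To translate, discard
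all terms whose second factor is divisible by some $U_j$ or by a product of two
of the letters $L_j',R_j',E_j$; these span a differential ideal. In what remains
of $P\boxtimes K$, the coefficients of $1,R_j',L_j',-E_j$ are
$d,\rho(L_j),\rho(R_j),\rho(U_j)$, apart from the Koszul sign carried by $\bS$.
In an isomorphism of $DD$ bimodules, the coefficient of $1$ is an isomorphism of
underlying complexes, and the coefficients of $R_j',L_j',E_j$ are homotopies
which make it commute with these maps. Thus the description in \cite{AD2} gives
the formulas above up to homotopy, which is all that our proof uses.
\end{remark}

\subsection{The Ozsv\'ath--Szab\'o bimodules for critical points}\label{sec:OScrit}

On $2n$ strands of a plat tangle we use $A=B(2n,n)$. Following \cite{AD2},
$\OS_D(\wedge(n))$ and $\OS_A(\vee(n))$ are tensor products of $n$ bimodules,
each for a critical point on the two leftmost strands.

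The bimodule of such a maximum has one generator for each state $\y$ with
$2\in\y$ and $|\y\cap\{1,3\}|\le1$. Its left state is $\y$, and its right state
is obtained by deleting slot $2$ and merging slots $1$ and $3$. The operation
$\delta^1_1$ vanishes on it if $\y\cap\{1,3\}=\emptyset$.

The bimodule of such a minimum, including the last one, is
$\epsilon A/\epsilon L_1L_2A$, where
$\epsilon=\sum_{1\notin\x,\,2\in\x}\I_{\x}$. An idempotent $\I_{\x}$ of the
smaller algebra acts on the left as $\I_{\{2\}\cup(\x+2)}$.

\section{Background II: The bimodules of Alishahi and Dowlin}\label{sec:AD}

We identify the algebra of \cite{AD2} with $A$ by the isomorphism used there. It
replaces each state by its complement in $\{1,\dots,m\}$, and sends
$\mathcal L_j$ to $R_j$ and $\mathcal R_j$ to $L_j$.

\subsection{The bimodule for a singular crossing}

Label the lower left, lower right, upper left and upper right edges at the
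vertex of $\X_i$ by $1,2,3,4$. The bimodule $\M(\X_i)$ has a generator for each
family of $m-k$ disjoint paths from the bottom of the diagram to the top. Its
left and right states are the complements of the sets of lower and upper
endpoints. Let $x_\emptyset,x_{13},x_{14},x_{23},x_{24}$ be the sums of the
generators which use the indicated edges at the vertex, and put
$\xi=x_\emptyset+x_{13}$. Each generator is one of the five sums multiplied by
an idempotent. In this notation, the defining relations
\cite[Section 3.4]{AD2} are as follows.
\begin{enumerate}[label=(X\arabic*),leftmargin=*]
\item The five sums commute with $U_i+U_{i+1}$, with $U_iU_{i+1}$, with $U_j$
for $j\ne i,i+1$, and with $L_j,R_j$ for $|j-i|\ge2$.
\item The element $\xi$ commutes with $L_{i-1}$ and $R_{i-1}$.
\item $x_{23}=R_i\xi$, \ $x_{14}=\xi L_i$, \ and \
$x_{24}=R_ix_{14}=x_{23}L_i$.
\item $x_\emptyset R_{i+1}R_i=R_{i+1}x_{23}$ \ and \
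$L_iL_{i+1}x_\emptyset=x_{14}L_{i+1}$.
\item $x_\emptyset U_iR_{i+1}=R_{i+1}x_{24}$ \ and \
$L_{i+1}U_ix_\emptyset=x_{24}L_{i+1}$.
\end{enumerate}

\begin{definition}
Let $B\subset eAe$ be the subalgebra generated by $e\I$, the elements $eg$ with
$g$ an outer generator, and
\[
e(U_i+U_{i+1}),\qquad eU_iU_{i+1},\qquad L_iL_{i+1},\qquad R_{i+1}R_i.
\]
\end{definition}

Use (X3) to eliminate every generator but $\xi=e\xi e$, which commutes with
$\I$. The algebra elements in (X1) commute with $e_W$, $L_i$ and $R_i$, so it is
enough to impose (X1) on $\xi$. Relation (X4) says that $\xi$ commutes with
$R_{i+1}R_i$ and $L_iL_{i+1}$. Multiplying its two equations by $L_i$ on the
right and $R_i$ on the left, respectively, gives (X5). So the relations say
exactly that $\xi$ commutes with $B$:
\begin{equation}\label{tensor}
\M(\X_i)=Ae\otimes_BeA,\qquad \xi=e\otimes e.
\end{equation}

\subsection{Dual bases}

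Call a polynomial \emph{symmetric} if it is fixed by the transposition $\tau$ of
$U_i$ and $U_{i+1}$.

\begin{lemma}\label{demazure}
There is a left $B$-linear map $\partial\colon eAe\to eAe$ with $\partial(e)=0$
and $\partial(eU_i)=e=-\partial(eU_{i+1})$.
\end{lemma}

\begin{proof}
For states $\x,\y$ containing $i+1$, set
\[
\partial\,\phi^{\x,\y}(p)=\phi^{\x,\y}\Bigl(\frac{p-\tau p}{U_i-U_{i+1}}\Bigr).
\]
The divided difference commutes with multiplication by symmetric polynomials.
Since $i+1\in\x\cap\y$, neither $r$ nor $s$ in Proposition \ref{monomials} can
be $i+1$. The kernel of $\phi^{\x,\y}$ is therefore generated by symmetric
monomials, and $\partial$ is well defined.

States containing $i+1$ have $v_i^{\x}=v_{i+1}^{\x}+1$. Hence
$w_i^{\x,\y}=w_{i+1}^{\x,\y}$ for such states, and the monomial in
\eqref{product} is symmetric. Each generator of $B$ is a sum of elements
$\phi^{\x,\y}(p)$ with $p$ symmetric, so $\partial$ is $B$-linear.
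\end{proof}

Define $u_a\in e_aA$ and $v_a\in Ae_a$, for $a=1,2,3,4$, by
\[
\renewcommand{\arraystretch}{1.15}
\begin{array}{c|cccc}
a&1&2&3&4\\ \hline
e_a&e&e&e_W&e_E\\
u_a&e&eU_i&L_i&R_{i+1}\\
v_a&-eU_{i+1}&e&R_i&-L_{i+1}
\end{array}
\]
Because $ef=fe=0$, the matrix $(u_av_b)$ is block diagonal. By \eqref{local},
its blocks are
\[
\begin{pmatrix}-eU_{i+1}&e\\-eU_iU_{i+1}&eU_i\end{pmatrix}
\qquad\text{and}\qquad
\begin{pmatrix}e_WU_i&-L_iL_{i+1}\\R_{i+1}R_i&-e_EU_{i+1}\end{pmatrix}.
\]
The off-diagonal entries lie in $B$, on which $\partial$ vanishes. Thus
\begin{equation}\label{dual}
\partial(u_av_b)=\delta_{ab}\,e_a.
\end{equation}

\begin{lemma}\label{basis}
\leavevmode
\begin{enumerate}[label=\textup{(\roman*)}]
\item Every $u\in eA$ satisfies $u=\sum_a\partial(uv_a)\,u_a$.
\item The map $\bigoplus_aAe_a\to\M(\X_i)$ given by
$(c_a)\mapsto\sum_ac_a\,\xi u_a$ is an isomorphism of left modules.
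\end{enumerate}
\end{lemma}

\begin{proof}
We claim that $V=\sum_aBu_a$ is a right ideal. It is stable under right
multiplication by idempotents, and by outer generators by \eqref{outer}. It is
stable under $U_i+U_{i+1}$, and by \eqref{slide} it contains
\[
u_1U_i,\qquad u_2U_{i+1},\qquad u_3U_{i+1},\qquad u_4U_i.
\]
Hence it is stable under both $U_i$ and $U_{i+1}$. The products of the $u_a$
with $L_i$ and $R_{i+1}$ are $0$, $u_3$, $u_4$, $u_3U_i$ and $u_4U_i$. Their
products with $R_i$ and $-L_{i+1}$ are $0$ and the entries of the second block
above. All of these lie in $V$, which proves the claim. Since $e\in V$, we get
$V=eA$.

Both sides of (i) are left $B$-linear in $u$, and they agree on the $u_a$ by
\eqref{dual}. The map in (ii) is onto because $V=eA$. By \eqref{tensor} and
Lemma \ref{demazure}, the rule $c\otimes u\mapsto(c\,\partial(uv_b))_b$ is well
defined on $\M(\X_i)$. By \eqref{dual} it recovers the coefficients $c_b$, so
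the map is injective.
\end{proof}

\subsection{The bimodules for crossings}

The complexes $\M(\sigma_i)$ and $\M(\sigma_i^{-1})$ are the cones of the
bimodule maps $d^+$ and $d^-$ of \cite[Sections 3.6 and 3.7]{AD2}, with the
source in degree $1$. In our notation these maps are given by $d^-(\xi)=e$ and
\begin{equation}\label{dplus}
d^+(e)=\xi U_i-U_{i+1}\xi,\qquad d^+(f)=R_i\xi L_i-L_{i+1}\xi R_{i+1}.
\end{equation}
In other words, $d^-$ is multiplication and $d^+(1)=\sum_av_a\,\xi u_a$. By
Lemma \ref{basis}(ii), both cones are two-term $DA$ bimodules, with $\rho$ given
by right multiplication and with no higher operations.

\begin{definition}
A two-term $DA$ bimodule $Q$ is \emph{rigid} if $\Hom_A(Q,Q)$ has no nonzero
cycle of degree $1$. That is, every left-linear $h\colon Q_0\to Q_1$ with $dh=0$
and $hd=0$ is zero.
\end{definition}

\begin{lemma}\label{rigid}
The bimodules $\M_{DA}(\sigma_i)$ and $\M_{DA}(\sigma_i^{-1})$ are rigid.
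\end{lemma}

\begin{proof}
Suppose $h\colon\M(\X_i)\to A$ has $d^+h=0$, and let $u=h(\xi u_b)\in eA$. Then
$0=d^+(u)=\sum_auv_a\,\xi u_a$. Lemma \ref{basis}(ii) gives $uv_a=0$ for all
$a$, and Lemma \ref{basis}(i) gives $u=0$. So $h=0$.

Suppose $h\colon A\to\M(\X_i)$ has $hd^-=0$. Then $u\,h(1)=hd^-(\xi u)=0$ for
all $u\in eA$. So each coefficient $c\in Ae$ of $h(1)$ satisfies $eAc=0$. The
element $o(c)\in eA$ then satisfies $o(c)Ae=0$, and it vanishes by Lemma
\ref{basis}(i). So $h=0$.
\end{proof}

\subsection{The modules for the plat maximum and minimum}

The left module $\M(\wedge(n))$ has a generator $y_J$ for each
$J\subset\{1,\dots,n\}$; the set $J$ lists the maxima at which a path uses the
right edge. The state of $y_J$ consists of $2j-1$ for $j\in J$ and $2j$ for
$j\notin J$. The relations are
\begin{equation}\label{caps}
R_{2j-1}\,y_J=y_{J\cup\{j\}}\quad(j\notin J),\qquad\qquad R_{2j}\,y_J=0.
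\end{equation}
The right module $\M(\vee(n))$ is obtained from this one by means of $o$.

\section{Homotopy equivalences between the two families}\label{sec:equiv}

Each elementary tangle is treated in turn. For the crossings we use the
following lemma.

\begin{lemma}\label{lifting}
Let $P$ and $Q$ be two-term $DA$ bimodules over $A$, with $Q$ rigid. Let
$\psi\colon P\to Q$ be a homotopy equivalence of the underlying complexes of
$(A,\I)$-bimodules. Suppose that $\rho(g)\psi$ and $\psi\rho(g)$ are homotopic
as maps of complexes of left modules, for all $g$ in a set which generates $A$
over $\I$. Then $\psi$ extends to a homotopy equivalence of $DA$ bimodules.
\end{lemma}

\begin{proof}
The complexes $\Hom_A(P,Q)$ and $\Hom_A(Q,Q)$ are homotopy equivalent and vanish
above degree $1$. So $\Hom_A(P,Q)$ has no nonzero cycle of degree $1$ either.

Since $\rho$ is multiplicative up to homotopy, the elements $a$ with
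$\rho(a)\psi\simeq\psi\rho(a)$ form a subalgebra, which must be all of $A$.
Hence for each $a$ there is a map $h(a)$ of degree $1$ with
\[
Dh(a)=\rho(a)\psi-\psi\rho(a).
\]
It is unique, as two choices differ by a cycle. Uniqueness shows that $h$ is
linear, that $h(1)=0$, and that
$h(\I_{\x}a\I_{\y})=\rho(\I_{\y})h(a)\rho(\I_{\x})$. By Section
\ref{sec:DA}(a), $\psi$ and $h$ are thus the components of a degree $0$ morphism
$F$ with $(\dd F)_0=(\dd F)_1=0$. Apply Section \ref{sec:DA}(b) to $\dd F$. The
maps $(\dd F)_2(-,a,b)$ are cycles of degree $1$, so they vanish. The later
components of $\dd F$ have degree at least $2$ and vanish too. Therefore
$\dd F=0$.

It remains to see that the cone of $F$ is contractible. Its underlying complex
is the cone of $\psi$, which has a contraction $H$. Regard $H$ as a $DA$
morphism with a single component. Then $\dd H=\id-G$, where $\dd G=0$ and
$G_0=0$. The cone lies in degrees $0,1,2$, so $G^3=0$. Hence
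$\dd\bigl(H(\id+G+G^2)\bigr)=\id$.
\end{proof}

In both applications we will construct an injective chain map $\psi$ of
$(A,\I)$-bimodules and a contractible subcomplex $Z$ with $Q=\psi(P)\oplus Z$.
We then check that
\begin{equation}\label{check}
\psi(\bY)\,g\equiv\psi(\bY\cdot g)\pmod Z
\end{equation}
for $\bY\in\{\bN,\bW,\bE,\bS\}$ and each inner or outer generator $g$. This
suffices, since a chain map with values in $Z$ is null-homotopic.

\subsection{The plat maximum and minimum}

Let $\I_{\ev}$ be the idempotent of the state $\{2,4,\dots,2n\}$.

\begin{theorem}\label{critical}
There are isomorphisms
\[
\M_D(\wedge(n))\cong A\I_{\ev}\cong\OS_D(\wedge(n)),\qquad
\M_A(\vee(n))\cong\I_{\ev}A\cong\OS_A(\vee(n)).
\]
\end{theorem}

\begin{proof}
The elements $R_{2j-1}$ commute, so the first relations in \eqref{caps} present
$A\I_{\ev}$, generated by $y_\emptyset$. The second relations already hold in
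this module. Indeed, $R_{2j}y_J=0$ for idempotent reasons unless $j+1\in J$, and
in that case $R_{2j}y_J=R_{2j}R_{2j+1}y_{J\setminus\{j+1\}}=0$. This identifies
$\M(\wedge(n))$, and applying $o$ identifies $\M(\vee(n))$.

For the Ozsv\'ath--Szab\'o modules we use Section \ref{sec:OScrit} and induct on
$n$, starting from $\Q$ at $n=0$. The even state omits slot $1$. So exactly one
generator of the next maximum has it as right state. This generator has even
left state and is killed by $\delta^1_1$, which gives $A\I_{\ev}$ with zero
differential. Attaching the next minimum gives $\I_{\ev}A/\I_{\ev}L_1L_2A$, and
$\I_{\ev}L_1L_2=0$ because the even state omits slot $3$.
\end{proof}

\subsection{The positive crossing}

\begin{theorem}\label{positive}
$\M_{DA}(\sigma_i)\simeq\OS_{DA}(\sigma_i^{-1})$.
\end{theorem}

\begin{proof}
Define $\psi\colon\OS_{DA}(\sigma_i^{-1})\to\M(\sigma_i)$ by
\[
\bN\mapsto\xi,\qquad\bW\mapsto\xi L_i,\qquad\bE\mapsto\xi R_{i+1},\qquad
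\bS\mapsto-f,
\]
and let $Z$ be the subcomplex $Ae\to A(\xi U_i-U_{i+1}\xi)$. The map $\psi$
respects idempotents, and it is a chain map by \eqref{dplus} and \ref{OSd}. By
Lemma \ref{basis}(ii), it is injective and $Z$ is a contractible complement to
its image.

For outer generators, \eqref{check} follows from \eqref{outer} and
\ref{OSouter}, because $\xi$ commutes with $B$. We turn to \ref{OSinner}. Modulo
$Z$ we have $\xi U_i\equiv U_{i+1}\xi$, and hence $\xi U_{i+1}\equiv U_i\xi$.
The products $fR_i$ and $fL_{i+1}$ lie in $Ae\subset Z$. The first two rows of
the table hold by the definition of $\psi$, and the other four are
\begin{align*}
\xi L_iR_i&=e_W\xi U_i\equiv e_WU_{i+1}\xi,&
\xi L_iL_{i+1}&=L_iL_{i+1}\xi,\\
\xi R_{i+1}L_{i+1}&=e_E\xi U_{i+1}\equiv e_EU_i\xi,&
\xi R_{i+1}R_i&=R_{i+1}R_i\xi.
\end{align*}
Lemmas \ref{rigid} and \ref{lifting} complete the proof.
\end{proof}

\subsection{The negative crossing}

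\begin{theorem}\label{negative}
$\M_{DA}(\sigma_i^{-1})\simeq\OS_{DA}(\sigma_i)$.
\end{theorem}

\begin{proof}
Put $\eta=\xi U_i-U_i\xi=U_{i+1}\xi-\xi U_{i+1}$. Define
$\psi\colon\OS_{DA}(\sigma_i)\to\M(\sigma_i^{-1})$ by
\[
\bN\mapsto\eta,\qquad\bW\mapsto\xi L_i,\qquad\bE\mapsto-\xi R_{i+1},\qquad
\bS\mapsto-f,
\]
and let $Z$ be the subcomplex $A\xi\to Ae$. The map $d^-$ sends the first three
images to $0$, $L_i$ and $-R_{i+1}$, so $\psi$ is a chain map by \ref{OSd}. As
before, $\psi$ respects idempotents and is injective, $Z$ is a contractible
complement to its image, and \eqref{check} holds for outer generators and for
$\bY=\bS$.

Next, $\eta U_i=U_{i+1}\xi U_i-U_iU_{i+1}\xi=U_{i+1}\eta$, and hence
$\eta U_{i+1}=U_i\eta$. The two expressions for $\eta$, together with
\eqref{slide}, give the first two rows of the table:
\[
\eta L_i=U_{i+1}\,\xi L_i-L_iL_{i+1}\,\xi R_{i+1},\qquad
\eta R_{i+1}=R_{i+1}R_i\,\xi L_i-U_i\,\xi R_{i+1}.
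\]
Modulo $A\xi$, the other four are
\begin{align*}
\xi L_iR_i&=e_W\xi U_i\equiv e_W\eta,&
\xi L_iL_{i+1}&=L_iL_{i+1}\xi\equiv0,\\
-\xi R_{i+1}L_{i+1}&=-e_E\xi U_{i+1}\equiv e_E\eta,&
-\xi R_{i+1}R_i&=-R_{i+1}R_i\xi\equiv0.
\end{align*}
Lemmas \ref{rigid} and \ref{lifting} apply again.
\end{proof}

Theorems \ref{positive} and \ref{negative} together are Theorem \ref{main}.

\begin{proof}[Proof of Corollary \ref{braids} and Theorem \ref{plat}]
The bimodule $\M$ of a composite tangle is the tensor product over $A$ of the
bimodules of its pieces. Since
$(A\otimes_{\I}V)\otimes_A(A\otimes_{\I}V')=A\otimes_{\I}V\otimes_{\I}V'$, this
is the box tensor product of the corresponding $DA$ bimodules. The bimodule
$\OS_{DA}$ of a composite is a box tensor product by definition. All these
products are defined, because $A$ lies in degree $0$ and each factor lies in
finitely many degrees. Box tensor product preserves homotopy equivalence
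\cite[Section 2.3]{LOT}, so both statements follow from Theorems
\ref{critical}, \ref{positive} and \ref{negative}.
\end{proof}

\begin{thebibliography}{MMW}

\bibitem[AD1]{AD1} A.~Alishahi and N.~Dowlin, \emph{A link invariant related to
Khovanov homology and knot Floer homology}, arXiv:1810.13406.

\bibitem[AD2]{AD2} A.~Alishahi and N.~Dowlin, \emph{Relating tangle invariants
for Khovanov homology and knot Floer homology}, arXiv:1909.03865.

\bibitem[De]{De} M.~Demazure, \emph{Invariants sym\'etriques entiers des groupes
de Weyl et torsion}, Invent. Math. \textbf{21} (1973).

\bibitem[Ke]{Ke} B.~Keller, \emph{Bimodule complexes via strong homotopy
actions}, Algebr. Represent. Theory \textbf{3} (2000); arXiv:math/9910178.

\bibitem[LOT]{LOT} R.~Lipshitz, P.~Ozsv\'ath and D.~Thurston, \emph{Bimodules in
bordered Heegaard Floer homology}, Geom. Topol. \textbf{19} (2015).

\bibitem[Ma]{Ma} A.~Manion, \emph{Trivalent vertices and bordered knot Floer
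homology in the standard basis}, Geom. Topol. \textbf{30} (2026), 529--644.

\bibitem[MMW]{MMW} A.~Manion, M.~Marengon and M.~Willis, \emph{Generators,
relations, and homology for Ozsv\'ath--Szab\'o's Kauffman-states algebras},
arXiv:1903.05654.

\bibitem[OS1]{OS1} P.~Ozsv\'ath and Z.~Szab\'o, \emph{Kauffman states, bordered
algebras, and a bigraded knot invariant}, Adv. Math. \textbf{328} (2018);
arXiv:1603.06559.

\bibitem[OS2]{OS2} P.~Ozsv\'ath and Z.~Szab\'o, \emph{Bordered knot algebras
with matchings}, Quantum Topol. \textbf{10} (2019), 481--592.

\bibitem[Ri]{Ri} J.~Rickard, \emph{Derived equivalences as derived functors},
J. London Math. Soc. (2) \textbf{43} (1991).

\bibitem[Ro]{Ro} R.~Rouquier, \emph{Categorification of the braid groups},
arXiv:math/0409593.

\bibitem[So]{So} W.~Soergel, \emph{The combinatorics of Harish-Chandra
bimodules}, J. Reine Angew. Math. \textbf{429} (1992).

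\end{thebibliography}

\end{document}
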